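# Which permutations preserve strong normalisation in the structural λ-calculus?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Kesner proved that the structural λ-calculus preserves β-strong normalisation (PSN) modulo permutations of substitutions, provided that void substitutions never enter a box. They asked whether this proviso can be dropped. We show that it cannot, and we determine how far it can be weakened. We divide boxes into five kinds and decide, for every set of kinds, whether void substitutions may safely enter them. There are exactly two maximal safe sets. In the first, void substitutions move freely in and out of arguments and live substitutions. In the second, they enter other void substitutions, and the maximal number of multiplicative steps equals the length of the longest β-reduction. The classification extends to the permutative λ-calculus.

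## Introduction

When the λ-calculus is translated into Linear Logic, arguments and explicit substitutions become *boxes*, the parts of a proof that can be copied or erased. Moving a substitution across the border of a box leaves the meaning of a term unchanged, but it affects how often the substitution is copied. Since Melliès' counterexample [12], it has been known that such moves can make a strongly normalising λ-term diverge.

**The structural λ-calculus.** The calculus $\lambda\mathtt j$ [2, 3] is well suited to studying these moves, because it computes without them. Its substitutions, called *jumps*, act at a distance, and permutations can be added afterwards.

The main theorem of [3] states that $\lambda\mathtt j$ has PSN modulo an equivalence that lets a jump $[x/u]$ move anywhere compatible with scope, with one exception. A *void* jump, whose variable does not occur, may not cross the border of a box. The same paper proves that void jumps may leave boxes (*unboxing*). It also reports an example of Guerrini showing that PSN fails if they may both enter and leave. Whether entering alone (*boxing*) is safe is left open [3, §7].

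**Content of the paper.** A box is either an argument or the content of a jump. We call a jump *void*, *live*, *dead* or *mixed*, according to whether its variable is used nowhere, only outside garbage, only inside garbage, or in both places. For a set $S$ of these five kinds, we add to the calculus of [3], with unboxing, the rules that box void jumps into boxes of a kind in $S$. We decide all 32 cases.

| $S$ | PSN | Maximal number of multiplicative steps |
|---|---|---|
| subset of $\{\mathsf{void}\}$ | yes | exactly the length of the longest β-reduction |
| non-empty subset of $\{\mathsf{arg},\mathsf{live}\}$ | yes | can be exponentially larger |
| any other set | no | can be infinite |

The positive results cover all strongly normalising terms of $\lambda\mathtt j$, including those with jumps. The counterexamples do not use unboxing, so they answer the question of [3] negatively. For $S=\emptyset$, the first row is an exact quantitative form of the main theorem of [3].

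The second row is the hardest. A void jump can enter a box, be copied, come out and start again, and substitution can carry it inside other void jumps. We organise the void jumps of a term into a tree, label the tree using intersection types with *ranks*, and compare trees by a path order.

**Road map.** Section 1 recalls general facts, and Section 2 states the main theorem. Section 3 gives the counterexamples. Sections 4 and 5 treat the two maximal safe sets. Section 6 derives consequences.

**Related work.** The strongest earlier PSN theorem for this calculus that we know is that of [4]. It adds permutations of β-redexes, including Regnier's σ-equivalence [15], but has no boxing of void jumps. It is the case $S=\emptyset$ of Theorem 6.2, whose proof reuses the idea from [4] of eliminating multiplicative redexes.

Our first three counterexamples are variations on Guerrini's. Restrictions on the composition of substitutions are studied in [6, 9], and the use of path orders with semantic labels to prove PSN is due to Bloo and Geuvers [6]. The unfolding that keeps void jumps comes from [3] and descends from Klop's memory calculus [11]. Section 4 follows the method of counting steps with non-idempotent types [7, 5, 10, 1].

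## 1. Preliminary notions

For a reduction relation $R$, we write $\mathcal{SN}_R$ for the set of strongly normalising terms and $\eta_R(t)$ for the length of the longest reduction from $t$. We use three classical results.

**Perpetuality** [14]. If the λ-terms $u$ and $s\{x/u\}v_1\dots v_n$ are in $\mathcal{SN}_\beta$, then so is $(\lambda x.s)uv_1\dots v_n$.

**Intersection types** [13]. A λ-term typable with intersection types, without a universal type, is in $\mathcal{SN}_\beta$.

**The multiset path order** [8]. Consider finite trees $f(\mathcal A)$, where the label $f$ belongs to a well-ordered set and $\mathcal A$ is a finite multiset of trees. They carry a well-founded strict order with the following properties.

- **(O1)** $f(\mathcal A)>a$ for every $a\in\mathcal A$.
- **(O2)** If $f>g$ and $f(\mathcal A)>b$ for every $b\in\mathcal B$, then $f(\mathcal A)>g(\mathcal B)$.
- **(O3)** If $f\ge g$ and $\mathcal A\ge\mathcal B$ in the multiset extension, then $f(\mathcal A)\ge g(\mathcal B)$. The conclusion is strict if either hypothesis is.

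## 2. The structural λj-calculus and its permutations

Terms are given by $t::=x\mid\lambda x.t\mid tu\mid t[x/u]$, modulo α-conversion. The **jump** $[x/u]$ binds $x$ in $t$ and has **content** $u$. It is **void** if $x\notin\mathrm{fv}(t)$, and then we write $t\langle u\rangle$. Let $|t|_x$ be the number of free occurrences of $x$ in $t$, and let $L$ range over lists of jumps. All rules are closed under contexts and avoid capture. The **$\lambda\mathtt j$-steps** are:

$$
\begin{array}{llll}
(\lambda x.t)L\,u&\to_{\mathtt{dB}}&t[x/u]L\\
t[x/u]&\to_{\mathtt w}&t&\text{if }|t|_x=0\\
t[x/u]&\to_{\mathtt d}&t\{x/u\}&\text{if }|t|_x=1\\
t[x/u]&\to_{\mathtt c}&t'[x/u][y/u]&\text{if }|t|_x>1
\end{array}
$$

In the last rule, $t'$ is obtained by renaming some, but not all, occurrences of $x$ to a fresh variable $y$. The $\mathtt{dB}$-steps are the multiplicative ones. Induction on $|t|_x$ gives *full composition*: $t[x/u]\to^+_{\mathtt{w,d,c}}t\{x/u\}$.

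The equivalence $\equiv$ of [3] is generated by:

$$
\begin{array}{llll}
(\mathtt{CS})&t[x/u][y/v]\sim t[y/v][x/u]&&x\notin\mathrm{fv}(v),\ y\notin\mathrm{fv}(u)\\
(\sigma_1)&\lambda y.(t[x/u])\sim(\lambda y.t)[x/u]&&y\notin\mathrm{fv}(u)\\
(\sigma_2)&t[x/u]\,v\sim(tv)[x/u]&&x\notin\mathrm{fv}(v)\\
(\mathtt{box}_1)&(tv)[x/u]\sim t\,(v[x/u])&&x\notin\mathrm{fv}(t),\ x\in\mathrm{fv}(v)\\
(\mathtt{box}_2)&t[y/v][x/u]\sim t[y/v[x/u]]&&x\notin\mathrm{fv}(t),\ x\in\mathrm{fv}(v)
\end{array}
$$

The last two equations exclude void jumps. The missing moves are the **boxing** rules

$$(tv)\langle u\rangle\rightsquigarrow t\,(v\langle u\rangle),\qquad t[y/v]\langle u\rangle\rightsquigarrow t[y/v\langle u\rangle],$$

whose target is the **box** $v$, and their converses, the **unboxing** rules.

### 2.1. Five kinds of boxes

A **memory term** is a term whose jumps are all void. Their contents are its **memories**, and its **surface** is the part outside all memories. The map $\mathtt{wj}$ from terms to memory terms fixes variables, commutes with abstraction and application, and satisfies

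$$\mathtt{wj}(s[y/v])=\begin{cases}\mathtt{wj}(s)\{y/\mathtt{wj}(v)\}&\text{if }y\in\mathrm{fv}(s),\\ \mathtt{wj}(s)\langle\mathtt{wj}(v)\rangle&\text{otherwise.}\end{cases}$$

It preserves free variables.

The **kind of $y$ in $s$** is $\mathsf{void}$ if $y\notin\mathrm{fv}(s)$. Otherwise it is $\mathsf{live}$, $\mathsf{dead}$ or $\mathsf{mixed}$, according to whether $y$ occurs in $\mathtt{wj}(s)$ only on the surface, only in memories, or in both. For example, $y$ is void in $z$, live in $yy$, dead in $z\langle y\rangle$ and mixed in $y\langle y\rangle$. The box $v$ of $s[y/v]$ has the kind of $y$ in $s$. The box $v$ of $sv$ has kind $\mathsf{arg}$.

Let $S$ be a set of kinds. An **$S$-permutation** is one use of an equation, an unboxing step, or a boxing step whose target has its kind in $S$. A **$\lambda\mathtt j_S$-sequence** is a sequence of $\lambda\mathtt j$-steps and $S$-permutations. We write $t\in\mathcal{SN}_S$ if no such sequence from $t$ has infinitely many $\lambda\mathtt j$-steps. The calculus $\lambda\mathtt j_S$ has **PSN** if $\mathcal{SN}_\beta\subseteq\mathcal{SN}_S$.

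Permutations are not counted, since boxing and unboxing can undo each other. Any family of them that terminates modulo $\equiv$ can be counted as reduction steps without changing $\mathcal{SN}_S$. This is how unboxing is treated in [3, §6.1].

### 2.2. The main theorem

**Theorem 2.1.** *Let $S\subseteq\{\mathsf{arg},\mathsf{void},\mathsf{live},\mathsf{dead},\mathsf{mixed}\}$.*

1. *If $S\subseteq\{\mathsf{void}\}$ or $S\subseteq\{\mathsf{arg},\mathsf{live}\}$, then $\lambda\mathtt j_S$ has PSN and $\mathcal{SN}_S=\mathcal{SN}_{\lambda\mathtt j}$.*
2. *For every other $S$, PSN fails, even if unboxing is removed.*
3. *If $S\subseteq\{\mathsf{void}\}$ and $t\in\mathcal{SN}_\beta$, the maximal number of $\mathtt{dB}$-steps in a $\lambda\mathtt j_S$-sequence from $t$ is $\eta_\beta(t)$.*
4. *If $S$ contains $\mathsf{arg}$ or $\mathsf{live}$, there are λ-terms $t_n$ of size $O(n)$, with $\eta_\beta(t_n)\le n+2$, that have $\lambda\mathtt j_S$-sequences with at least $2^n$ $\mathtt{dB}$-steps.*

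We first reduce point 1 to PSN. Let $t^\circ$ be the λ-term obtained by replacing every $s[x/u]$ in $t$ by $(\lambda x.s)u$. Then $t^\circ\to^*_{\mathtt{dB}}t$.

**Lemma 2.2.** *If $t\in\mathcal{SN}_{\lambda\mathtt j}$, then $t^\circ\in\mathcal{SN}_\beta$. Hence PSN for $\lambda\mathtt j_S$ implies $\mathcal{SN}_S=\mathcal{SN}_{\lambda\mathtt j}$.*

*Proof.* We use induction on $\eta_{\lambda\mathtt j}(t)$ and then on the size of $t$. The cases $xt_1\dots t_n$ and $\lambda x.s$ are immediate. Otherwise $t$ is $(\lambda x.s)u\vec v$ or $s[x/u]\vec v$, and it reduces in at least one step to $s\{x/u\}\vec v$. By induction, $u^\circ$ and $s^\circ\{x/u^\circ\}\vec v^{\,\circ}$ are in $\mathcal{SN}_\beta$. Perpetuality applies to $t^\circ=(\lambda x.s^\circ)u^\circ\vec v^{\,\circ}$.

Under PSN we get $t^\circ\in\mathcal{SN}_S$, and so $t\in\mathcal{SN}_S$. The reverse inclusion is trivial. ∎

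## 3. Counterexamples

A set not covered by point 1 contains one of $\{\mathsf{void},\mathsf{live}\}$, $\{\mathsf{void},\mathsf{arg}\}$, $\{\mathsf{dead}\}$ and $\{\mathsf{mixed}\}$. For each of these we give a divergent term $t$. In each case $t^\circ\in\mathcal{SN}_\beta$ by inspection, and no unboxing is used. This proves point 2.

**Void and live.** Let $U=(zz)[z/y]$. Then

$$
\begin{aligned}
U\langle U\rangle&\rightsquigarrow_{\mathsf{live}}(zz)[z/y\langle U\rangle]
\to_{\mathtt c}\to_{\mathtt d}(y\langle U\rangle\,z')[z'/y\langle U\rangle]\\
&\equiv(yz')[z'/y\langle U\rangle]\langle U\rangle
\rightsquigarrow_{\mathsf{live}}\rightsquigarrow_{\mathsf{void}}(yz')[z'/y\langle U\langle U\rangle\rangle].
\end{aligned}
$$

The result contains $U\langle U\rangle$, so the sequence can be repeated forever.

**Void and arg.** Let $U=(fy)[f/\lambda z.zz]$. Then

$$
\begin{aligned}
U\langle U\rangle&\equiv\ \rightsquigarrow_{\mathsf{arg}}(f\,(y\langle U\rangle))[f/\lambda z.zz]
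\to^+_{\lambda\mathtt j}y\langle U\rangle\,(y\langle U\rangle)\\
&\equiv(y\,(y\langle U\rangle))\langle U\rangle
\rightsquigarrow_{\mathsf{arg}}\rightsquigarrow_{\mathsf{void}}y\,(y\langle U\langle U\rangle\rangle).
\end{aligned}
$$

Again the result contains the initial term.

**Dead.** Let $U=y\langle zz\rangle[z/y]$ and $W=q[q/U]$. Then

$$
\begin{aligned}
U\langle W\rangle&\rightsquigarrow_{\mathsf{dead}}y\langle zz\rangle[z/y\langle W\rangle]
\to^+_{\lambda\mathtt j}y\big\langle y\langle W\rangle\,(y\langle W\rangle)\big\rangle\\
&\equiv y\big\langle(y\,(y\langle q\rangle))[q/U]\langle W\rangle\big\rangle
\rightsquigarrow_{\mathsf{dead}}y\big\langle(y\,(y\langle q\rangle))[q/U\langle W\rangle]\big\rangle.
\end{aligned}
$$

The equivalence extracts $[q/U]$ from the second copy of $W$ by $\mathtt{box}_2$ and $\mathtt{box}_1$, and then uses $\sigma_2$ and $\mathtt{CS}$. The result contains $U\langle W\rangle$.

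**Mixed.** Let $P$ have exactly two free occurrences of $y$, and let $Q$ have exactly two of $z$. Allow no other free variable in them except $a$. Initially, take $P=yy$ and $Q=zz$. With $Q'=a\langle Q\rangle$, we have

$$
\begin{aligned}
(yz)\langle P\rangle\langle P\rangle\langle Q\rangle[y/a][z/a]
&\equiv\ \rightsquigarrow_{\mathsf{mixed}}(yz)\langle P\rangle\langle P\rangle[y/Q'][z/a]\\
&\to_{\mathtt c}^2(yz)\langle P\rangle\langle P'\rangle[y/Q'][y_1/Q'][y_2/Q'][z/a]\\
&\to_{\mathtt w}^2(yz)\langle P\rangle[y/a]\langle Q'\rangle\langle Q'\rangle[z/a]\\
&\equiv(yz)\langle Q'\rangle\langle Q'\rangle\langle P\rangle[z/a][y/a].
\end{aligned}
$$

Here $P'$ is $P$ with its two occurrences of $y$ renamed to $y_1$ and $y_2$. The two $\mathtt w$-steps erase $\langle P'\rangle$ and the copy of $\langle Q\rangle$ inside $[y/Q']$. The result has the initial shape with the roles of $y$ and $z$ exchanged, so the sequence continues forever.

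**Proof of point 4.** Put $b_0=y$, $b_{n+1}=(\lambda z.b_nzz)y$ and $t_n=(\lambda x.b_n)(Iy)$, where $I=\lambda w.w$. No β-step from $t_n$ or its reducts copies an abstraction, so $\eta_\beta(t_n)\le n+2$.

Let $G$ be a list of void jumps $\langle Iy\rangle$. In $b_{n+1}G$, box $G$ into the argument $y$ and then perform the $\mathtt{dB}$-step. Alternatively, perform that step first and box $G$ into the live jump $[z/y]$. Either way, full composition gives $b_n(yG)(yG)$. Unboxing and $\sigma_2$ then give $(b_nGG)yy$. Starting from $t_n\to_{\mathtt{dB}}b_n\langle Iy\rangle$, we obtain $2^n$ copies of the redex $Iy$. ∎

## 4. Boxing into void jumps

Types are $\sigma::=*\mid\mathfrak m\to\sigma$, where $\mathfrak m$ is a *non-empty* finite multiset of types. Contexts assign finite multisets to variables and are added pointwise. The notation $\Delta\vdash u:\mathfrak m$ stands for one derivation for $u$ per element of $\mathfrak m$, with $\Delta$ the sum of their contexts.

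$$
\frac{}{x:[\sigma]\vdash x:\sigma}\,\mathrm{ax}\qquad
\frac{\Gamma\vdash t:\sigma\quad\Gamma(x)\subseteq\mathfrak m}{\Gamma\setminus x\vdash\lambda x.t:\mathfrak m\to\sigma}\,\mathrm{abs}\qquad
\frac{\Gamma\vdash t:\sigma}{\Gamma\setminus x\vdash\lambda x.t:*}\,\mathrm{top}
$$

$$
\frac{\Gamma\vdash t:\mathfrak m\to\sigma\quad\Delta\vdash u:\mathfrak m}{\Gamma+\Delta\vdash tu:\sigma}\,\mathrm{app}\qquad
\frac{\Gamma\vdash t:\sigma\quad\Delta\vdash u:\mathfrak m\quad\Gamma(x)\subseteq\mathfrak m}{(\Gamma\setminus x)+\Delta\vdash t[x/u]:\sigma}\,\mathrm{jump}
$$

A derivation $\pi$ types every subterm at least once. In particular, $\Gamma(x)$ is non-empty exactly when $x$ is free. Let $\mathrm{abs}(\pi)$ and $\mathrm{ax}(\pi)$ count the uses of the corresponding rules.

**Lemma 4.1.** *Let $\pi$ derive $\Gamma\vdash t:\sigma$, and let $t'$ be obtained from $t$ by a $\lambda\mathtt j$-step or a $\{\mathsf{void}\}$-permutation. Then some $\pi'$ derives $\Gamma'\vdash t':\sigma$, with $\Gamma'\subseteq\Gamma$, $\mathrm{abs}(\pi')\le\mathrm{abs}(\pi)$ and $\mathrm{ax}(\pi')\le\mathrm{ax}(\pi)$. The inequality for $\mathrm{abs}$ is strict for $\mathtt{dB}$-steps. The one for $\mathrm{ax}$ is strict for $\mathtt w$- and $\mathtt d$-steps.*

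*Proof.* The rules remain applicable when the contexts of their premises shrink, and every subterm is typed. So it suffices to treat steps at the root.

First discard surplus derivations of the contents of the jumps involved, working from the inside out. We may then assume that $\mathfrak m=\Gamma(x)$ for a non-void jump, and that $\mathfrak m$ is a singleton for a void one.

- **$\mathtt{dB}$.** The abstraction has an arrow type, so it is typed by abs. Replace this rule and the app rule by one jump rule.
- **$\mathtt w$.** Discard the derivation of the content.
- **$\mathtt d$.** Replace each axiom for $x$ by the corresponding derivation of the content.
- **$\mathtt c$.** The renaming divides the axioms for $x$ into two non-empty classes. Divide the derivations of the content accordingly.
- **$\mathtt{CS}$, $\sigma_1$, $\sigma_2$.** Exchange two rules.
- **A non-void jump $[x/u]$ enters a box $v$.** Each derivation of $v$ contains an axiom for $x$. Distribute the derivations of $u$ among them.
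- **A jump $[x/u]$, void or not, leaves a box.** Collect the derivations of $u$ from all the derivations of the box.
- **A void jump enters a void jump.** The target is typed exactly once. Attach the derivation of the entering content to it. ∎

**Lemma 4.2.** *Every $t\in\mathcal{SN}_\beta$ has a derivation $\pi$ of type $*$ with $\mathrm{abs}(\pi)\le\eta_\beta(t)$.*

*Proof.* We use induction on $\eta_\beta(t)$ and then on size. For $xt_1\dots t_n$, give $x$ the type $[*]\to\dots\to[*]\to*$ and use $\sum_i\eta_\beta(t_i)\le\eta_\beta(t)$. For $\lambda x.s$, use top.

Let $t=(\lambda x.s)u\vec v$, and take the derivation for $s\{x/u\}\vec v$ given by induction. If $x\in\mathrm{fv}(s)$, replace the subderivations for the substituted copies of $u$ by axioms for $x$. Reuse those subderivations to type the argument of $\lambda x.s$. This adds one abs rule, and $1+\eta_\beta(s\{x/u\}\vec v)\le\eta_\beta(t)$.

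If $x\notin\mathrm{fv}(s)$, use $\mathfrak m=[*]$ and the derivation for $u$ given by induction. The count is at most $1+\eta_\beta(u)+\eta_\beta(s\vec v)$. This is at most $\eta_\beta(t)$, because $u$ can be reduced before it is erased. ∎

**Proof of Theorem 2.1, points 1 and 3, for $S\subseteq\{\mathsf{void}\}$.** Let $t\in\mathcal{SN}_\beta$, and transport the derivation of Lemma 4.2 along a sequence from $t$ using Lemma 4.1. There are at most $\eta_\beta(t)$ $\mathtt{dB}$-steps, and finitely many $\mathtt w$- and $\mathtt d$-steps.

After the last of these, each $\mathtt c$-step increases the number of variable occurrences in the term. Permutations preserve this number, and it is bounded by the initial value of $\mathrm{ax}$. So there are finitely many $\mathtt c$-steps as well. This proves PSN, and Lemma 2.2 applies.

The bound is attained, since each β-step is simulated by one $\mathtt{dB}$-step followed by full composition. ∎

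## 5. Boxing into arguments and live jumps

A derivation as in Section 4 cannot pay for the copies made in point 4 of the theorem. We therefore use idempotent types, which ignore copies. They supply the labels for a path order.

### 5.1. Ranked types

This subsection concerns memory terms. The **skeleton** $\mathrm{sk}(M)$ is the λ-term obtained by deleting all void jumps from $M$.

Types are $A::=*\mid\mathfrak s\to A$, where $\mathfrak s$ is a non-empty finite *set* of pairs $(B,j)$ with $j\in\mathbb N$. A context gives each variable a finite set of such pairs and a **rank** in $\mathbb N\cup\{\infty\}$. We write $x:^i\mathfrak s$ for a declaration of rank $i$. Judgements also carry a rank $i\in\mathbb N$.

$$
\frac{(A,i)\in\Gamma(x)}{\Gamma\vdash_i x:A}\qquad
\frac{\Gamma,x:^i\mathfrak s\vdash_i M:A}{\Gamma\vdash_i\lambda x.M:\mathfrak s\to A}
$$

$$
\frac{\Gamma\vdash_i M:\mathfrak s\to A\quad(\Gamma\vdash_j N:B)_{(B,j)\in\mathfrak s}}{\Gamma\vdash_i MN:A}\,\mathrm{app}\qquad
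\frac{\Gamma\vdash_i M:A\quad\Gamma\vdash_j N:B}{\Gamma\vdash_i M\langle N\rangle:A}\,\mathrm{mem}
$$

There are two side conditions.

- In app, every $j$ is at most $i$, and at least one $j$ is smaller than $i$.
- In mem, $j$ is smaller than the rank of every free variable of $N$.

The rule mem does not compare $j$ with $i$. A memory must rank below the binders on which it depends, and is otherwise unconstrained.

We only consider judgements $\Gamma\vdash_iM:A$ in which the free variables of $M$ have rank at least $i$. This property passes from conclusions to premises. Declarations of variables that are not free can be added or removed. The sets of free variables can be enlarged, and their ranks can be raised.

Let $\rho(M)$ be the least rank at which $M$ is typable, and put $\rho(M)=\infty$ if there is none.

**Lemma 5.1.**

1. *If $t\in\mathcal{SN}_\beta$, then $\rho(t)<\infty$.*
2. *If $\rho(M)<\infty$, then $\mathrm{sk}(M)\in\mathcal{SN}_\beta$, and $\rho(N)<\infty$ for every subterm $N$. If $N$ is on the surface, then $\rho(N)\le\rho(M)$.*

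*Proof.* For point 1, give all free variables rank $\infty$, so that contexts can be merged by union. We show that $t$ is typable at every sufficiently large rank $i$, by induction on $\eta_\beta(t)$ and then on size.

For $xt_1\dots t_n$, type each $t_p$ at rank $i-1$ and give $x$ the required type at rank $i$. The case $\lambda x.s$ is immediate, since mem is not used.

For $(\lambda x.s)u\vec v$, type $s\{x/u\}\vec v$ at rank $i$, and type $u$ with some $B$ at rank $i-1$. Let $\mathfrak s$ consist of $(B,i-1)$ and the pairs used for the substituted copies of $u$. All their ranks are at most $i$. Replacing those copies by $x$ types $s$ under $x:^i\mathfrak s$, and app applies.

For point 2, a derivation types every subterm, and ranks do not increase from conclusions to premises along the surface. Forgetting ranks and memories gives an ordinary intersection typing of $\mathrm{sk}(M)$. ∎

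A **rearrangement** is a sequence of the following operations, each applied to an arbitrary subterm $P$.

- **Deletion.** Replace $P=Q\langle N\rangle$ by $Q$.
- **Copy.** Choose an occurrence of a term $N$ within a memory of $P$, possibly the whole memory. Replace a surface subterm $Q$ of $P$ by $Q\langle N\rangle$. No free variable of $N$ may be bound in $P$ at either place.

A **memory step** replaces a redex $(\lambda x.P)G\,N$, where $G$ is a list of void jumps. The result is $P\{x/N\}G$ if $x\in\mathrm{fv}(P)$, and $P\langle N\rangle G$ otherwise.

**Lemma 5.2.** *Let $\rho(M)<\infty$.*

1. *Rearrangements and memory steps do not increase $\rho(M)$.*
2. *Suppose that $(\lambda x.P)G\,N$ is on the surface of $M$. Then $\rho(N)<\rho(M)$. Moreover, $\rho(K\{x/N\})<\rho(M)$ for every memory $K$ of $P$, at any depth, with $x\in\mathrm{fv}(K)$.*

*Proof.* We show that each operation preserves every judgement for the rewritten subterm. None of them creates free variables, so the side conditions of enclosing mem rules remain true. Deletion is immediate.

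For a copy, let $K$ be the innermost memory containing the chosen occurrence of $N$, and suppose that $K$ is typed at rank $j$. Then $N$ is typed at a rank $j'\le j$. Its free variables are free in $K$, so their ranks exceed $j'$. They are also free in $P$. This judgement for $N$ can therefore serve as the second premise of mem at every typing of $Q$. Since $Q$ is on the surface of $P$, no other mem rule within $P$ is affected.

Now consider a redex typed at rank $i$. The body $P$ is typed under $x:^i\mathfrak s$, the argument $N$ has all the typings listed in $\mathfrak s$, and the free variables of $N$ have rank at least $i$.

Suppose that $x\in\mathrm{fv}(P)$. Replace each axiom for $x$ by the corresponding derivation for $N$. Every memory $K$ containing $x$ is typed at a rank below $i$, so its side condition survives the substitution. In particular, $K\{x/N\}$ is typed at a rank below $i$.

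Suppose instead that $x\notin\mathrm{fv}(P)$. The app rule provides a typing of $N$ at a rank below $i$, which is a valid premise for mem. This proves point 1.

For point 2, start from a derivation of $M$ at rank $\rho(M)$. A surface redex is typed at some rank $i\le\rho(M)$. The side condition of app gives $\rho(N)<i$, and we have just shown that $\rho(K\{x/N\})<i$. ∎

### 5.2. The tree of cells

Fix a term $t$ whose bound variables are distinct from each other and from its free variables. Each subterm occurrence $s$ of $t$ has an **unfolding** $[\![s]\!]$:

$$
\begin{aligned}
[\![x]\!]&=\begin{cases}x\cdot[\![v]\!]&\text{if $x$ is bound by a jump $[x/v]$ of $t$,}\\x&\text{otherwise,}\end{cases}\\
[\![\lambda x.s]\!]&=\lambda x.[\![s]\!],\qquad[\![su]\!]=[\![s]\!]\,[\![u]\!],\\
[\![s[x/v]]\!]&=\begin{cases}[\![s]\!]\langle[\![v]\!]\rangle_x&\text{if the jump is void,}\\ [\![s]\!]&\text{otherwise.}\end{cases}
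\end{aligned}
$$

The prefix $x\cdot{}$ is a **mark** named $x$, and the subscript is the **name** of the memory. Marks and names are ignored by typing and by $\mathrm{sk}$. Without them, $[\![s]\!]$ is $\mathtt{wj}(s)$ with unfoldings substituted for the variables of enclosing jumps.

Every recursive call moves to a later position in the preorder, left-to-right traversal of $t$. Hence the definition is well founded, and unfolding never passes through a binder twice. A *copy of $r$* in an unfolding is an occurrence of $[\![r]\!]$ produced by a recursive call on $r$.

The **cells** of $t$ are its void jumps, named by their variables, and a root cell with content $t$. Let $M_z$ be the unfolding of the content of a cell $z$. A cell is **inside** a subterm $r$ if its jump occurs in $r$. We use two facts.

- **(U1)** $[\![r]\!]$ contains a copy of every subterm of $r$.
- **(U2)** If $z$ is inside $r$, then $M_z$ contains no copy of $r$. Otherwise, every copy in $M_z$ of a subterm of $r$ is part of a copy of $r$.

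Fact (U1) holds because the content of a non-void jump is reached through an occurrence of its variable. The first half of (U2) follows from the traversal order. For the second half, a jump occurring in $r$ has all occurrences of its variable in $r$, so unfolding can enter $r$ only at its root.

Let $C_z$ be the **set** of names of the outermost memories of $M_z$. Its members are the **children** of $z$. A cell $k$ is **below** $z$ if its name occurs in $M_z$. This relation is acyclic, and every other cell is below the root.

Let $m_z$ be the number of marks on the surface of $M_z$, and let $n_z$ be the number of distinct names among these marks. When $\rho([\![t]\!])<\infty$, Lemma 5.1 allows us to define

$$
\ell_z=\big(\rho(M_z),\ \eta_\beta(\mathrm{sk}(M_z)),\ m_z,\ m_z-n_z\big),\qquad
T_z=\ell_z\big([\,T_k\mid k\in C_z\,]\big).
$$

Labels are ordered lexicographically, and trees by the multiset path order. Let $T(t)$ be the tree of the root. By (O1), $T_k<T_z$ whenever $k$ is below $z$.

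A child is counted once, however many copies of it the unfolding contains. This is why boxing into a live jump will not increase the tree. The last component of the label pays for the $\mathtt c$-steps that turn such copies into distinct children.

### 5.3. Termination

**Lemma 5.3.** *Suppose that $\rho([\![t]\!])<\infty$, and that $t'$ is obtained from $t$ by a $\lambda\mathtt j$-step or an $\{\mathsf{arg},\mathsf{live}\}$-permutation. Then $\rho([\![t']\!])<\infty$ and $T(t')\le T(t)$. The last inequality is strict for $\mathtt{dB}$-, $\mathtt w$- and $\mathtt d$-steps.*

*Proof.* Let $R$ be the rewritten subterm. Bound variables keep their names, and primes denote the data of $t'$. Inductions on cells go from the leaves upwards.

In each case, up to marks and names, $[\![t']\!]$ is obtained from $[\![t]\!]$ by rearrangements or memory steps. This gives the first claim. A rearrangement preserves the skeleton and the surface marks, so by Lemma 5.2 it does not increase the label of a cell.

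*Case 1: an equation, a boxing step, or unboxing from an argument.* Moving a non-void jump changes no unfolding of a cell. Moving a void jump by $\mathtt{CS}$, $\sigma_1$ or $\sigma_2$, or across the border of an argument, at most moves a memory on the surface of $[\![R]\!]$.

There remains $s[y/v]\langle u\rangle\rightsquigarrow s[y/v\langle u\rangle]$, with $y$ live in $s$. The memory $[\![u]\!]$ is removed from the root of $[\![R]\!]$, and is attached under every mark $y$ of $[\![s]\!]$. There is at least one such mark, and they are all on the surface. By (U1), no cell inside $s$ contains one.

In all these situations the cells inside $R$ keep their unfoldings, and $[\![R]\!]$ is rearranged without changing the set of names of its outermost memories. By (U2), $\ell'_z\le\ell_z$ and $C'_z=C_z$ for every $z$. Induction and (O3) give $T'_z\le T_z$.

*Case 2: $s[y/v\langle u\rangle]\rightsquigarrow s[y/v]\langle u\rangle$.* Let $k$ be the moving cell. All memories named $k$ are deleted from $[\![R]\!]$, and one is attached at its root. This is a rearrangement, so no label increases. Also $T'_k=T_k$.

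A cell $z$ inside $R$ only loses memories named $k$. By induction $T'_z\le T_z$, with strict inequality if $k$ was below $z$.

For any other cell $z$, we prove $T'_z\le T_z$ by induction. If $C'_z=C_z$, use (O3). Otherwise $C'_z=C_z\cup\{k\}$, and a copy of $R$ is on the surface of $M_z$. Since $k\notin C_z$, the cell $k$ was below some child $e$ of $z$ inside $R$. Both $T'_e$ and $T'_k$ are smaller than $T_e$, and the trees of the other children do not increase. So the multiset of trees of children decreases.

*Case 3: $s\langle u\rangle\to_{\mathtt w}s$.* Let $k$ be the erased cell. Let $Y$ be the set of variables whose jumps $[y/v_y]$ become void. These jumps enclose $R$, and the step changes neither $[\![v_y]\!]$ nor the cells named in it.

For $y\in Y$, the variable $y$ occurs in $u$. By (U1), $y\cdot[\![v_y]\!]$ lies on the surface of $M_e$ for some cell $e$ equal to or below $k$. The first two components of $\ell'_y$ are at most those of $\ell_e$, and $m'_y<m_e$. Moreover $C'_y\subseteq C_e$, with unchanged trees. Hence

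$$T'_y<T_e\le T_k.\tag{1}$$

Let $z$ be a cell of $t$ that survives the step. If $k$ is not below $z$, then nothing changes at $z$, by (U1). Otherwise $M'_z$ is a rearrangement of $M_z$: copy each $[\![v_y]\!]$ out of a memory $k$ to the positions of the jump $y$, and then delete the memories $k$. Thus $\ell'_z\le\ell_z$.

Some child of $z$ is equal to or above $k$. That child disappears or, by induction, gets a smaller tree. The trees of the other old children do not increase. By (1), each new child has a tree smaller than the old tree of that child. So $T'_z<T_z$. This applies in particular to the root.

*Case 4: $s[y/v]\to_{\mathtt d}s\{y/v\}$.* The unfoldings only lose their marks $y$. Children are unchanged and no label increases. By (U1), some cell has a mark $y$ on its surface, and the third component of its label decreases. Repeated use of (O3) gives $T(t')<T(t)$.

*Case 5: a $\mathtt c$-step on $[y/v]$.* Call the new jump $[\bar y/\bar v]$, where all bound variables of the copy $\bar v$ are barred. Let $\varphi$ forget bars. For every cell $z$ of $t'$, it maps $M'_z$ to $M_{\varphi z}$ and maps $C'_z$ onto $C_{\varphi z}$. The first three components of $\ell'_z$ and $\ell_{\varphi z}$ agree, and $n'_z\ge n_{\varphi z}$. We prove $T'_z\le T_{\varphi z}$ by induction.

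If $\varphi$ is injective on $C'_z$, use (O3). Otherwise $z$ has two children $k$ and $\bar k$, inside $v$ and $\bar v$ respectively. A cell inside one of these two terms cannot reach the other, so $z$ is inside neither. By (U2), both $y$ and $\bar y$ name marks on the surface of $M'_z$. Therefore $n'_z>n_{\varphi z}$, and so $\ell'_z<\ell_{\varphi z}$. By induction and (O1), every child of $z$ has a tree smaller than $T_{\varphi z}$. Apply (O2).

*Case 6: $(\lambda x.s)L\,u\to_{\mathtt{dB}}s[x/u]L$.* Here $[\![R]\!]=(\lambda x.[\![s]\!])G\,[\![u]\!]$, where $G$ comes from the void jumps of $L$. Every copy of $R$ undergoes a memory step, with marks $x$ added or a new memory named $x$ created.

Let $Z$ consist of the cells $k$ inside $s$ with $x\in\mathrm{fv}(M_k)$, together with the new cell $x$ if its jump is void. A cell outside $Z$ is unchanged unless its unfolding contains a copy of $R$. We prove $T'_z<T_z$ by induction for all cells $z$ whose unfolding contains such a copy. The root is one of them.

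Suppose that no copy of $R$ is on the surface of $M_z$. Then $\ell'_z\le\ell_z$ by Lemma 5.2(1), and $C'_z=C_z$. By (U2), no child is in $Z$. The unfolding of some child contains a copy of $R$, so induction and (O3) apply.

Suppose now that a copy of $R$ is on the surface. Then $\mathrm{sk}(M_z)\to_\beta^+\mathrm{sk}(M'_z)$. Since $\rho$ does not increase, $\ell'_z<\ell_z$. We first show, by an inner induction, that

$$T'_k<T_z\qquad\text{for all }k\in Z.\tag{2}$$

Lemma 5.2(2) gives $\rho(M'_k)<\rho(M_z)$, and hence $\ell'_k<\ell_z$. Each member of $C'_k$ either belongs to $Z$, or is an unchanged cell whose name occurs in $[\![R]\!]$ and which was therefore below $z$. In both cases its tree is smaller than $T_z$. Property (O2) gives (2).

Finally, each member of $C'_z$ either belongs to $Z$, or is an old child of $z$ whose tree has not increased. By (2) and (O1), all their trees are smaller than $T_z$. Since $\ell'_z<\ell_z$, property (O2) gives $T'_z<T_z$. ∎

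**Proof of Theorem 2.1, point 1, for $S\subseteq\{\mathsf{arg},\mathsf{live}\}$.** Let $t\in\mathcal{SN}_\beta$. Then $[\![t]\!]=t$, and $\rho(t)<\infty$ by Lemma 5.1. Along any $\lambda\mathtt j_S$-sequence from $t$, Lemma 5.3 shows that the tree is eventually constant. From then on, the only $\lambda\mathtt j$-steps are $\mathtt c$-steps.

Each $\mathtt c$-step increases the number of jumps, and permutations preserve it. But every void jump gives a node of the tree, and every other jump gives a surface mark of some cell. So the number of jumps is at most the sum of $1+m_z$ over the nodes, which depends only on the tree. Hence there are finitely many $\mathtt c$-steps.

This proves PSN, and Lemma 2.2 completes the proof of the theorem. ∎

## 6. Consequences of the main result

### 6.1. Dropping side conditions

**Corollary 6.1.** *The condition $x\in\mathrm{fv}(v)$ can be removed from the equation $\mathtt{box}_1$ without losing PSN, even in the presence of unboxing. Removing it from $\mathtt{box}_2$ destroys PSN, even if the new instances are used only from left to right and there is no unboxing.*

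*Proof.* The first calculus is $\lambda\mathtt j_{\{\mathsf{arg}\}}$. The second contains the first counterexample of Section 3. ∎

In particular, the calculus of [3] with unrestricted boxing does not have PSN.

### 6.2. Permuting redexes

The calculi of [4], summarised in [3, §6.3], also have the following permutations:

$$
\begin{array}{ll}
(\lambda x.\lambda y.t)u\sim\lambda y.((\lambda x.t)u)&y\notin\mathrm{fv}(u)\\
(\lambda x.tv)u\sim(\lambda x.t)uv&x\notin\mathrm{fv}(v)\\
(\lambda x.tv)u\sim t((\lambda x.v)u)&x\notin\mathrm{fv}(t),\ x\in\mathrm{fv}(v)\\
t((\lambda x.v)u)\rightsquigarrow(\lambda x.tv)u&x\notin\mathrm{fv}(tv)
\end{array}
$$

We regard the converse of the last rule as a further boxing rule, whose target is the argument of $t$.

Redexes now move as jumps do, so we classify an argument by the jump that it will become. The relation $\to_{\mathtt{dB}}$ removes one application and has the diamond property. Write $t^\bullet$ for the $\mathtt{dB}$-normal form of $t$. The **final kind** of a box is defined as follows.

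- For the box of $s[y/v]$, it is the kind of $y$ in $s^\bullet$.
- For the box of $sv$, it is the kind of $y$ in $r$ if $s^\bullet=(\lambda y.r)L$, and $\mathsf{arg}$ otherwise.

Final kinds are invariant under $\mathtt{dB}$. This needs checking only for the boxes of the contracted redex $(\lambda x.s)L\,u$. The box $u$ has the kind of $x$ in $s^\bullet$, both before and after the step. The variables of $L$ do not occur in $u$, so their surface and memory occurrences are unaffected.

Let $\lambda\mathtt j^\Pi_S$ consist of the $\lambda\mathtt j$-steps, $\equiv$, unboxing, the four permutations above, and all three boxing rules restricted to targets whose final kind is in $S$.

**Theorem 6.2.** *The calculus $\lambda\mathtt j^\Pi_S$ has PSN if and only if $S\subseteq\{\mathsf{void}\}$ or $S\subseteq\{\mathsf{arg},\mathsf{live}\}$. In those cases its strongly normalising terms are exactly those of $\lambda\mathtt j$.*

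*Proof.* In the four counterexamples of Section 3, boxing is applied only to $\mathtt{dB}$-normal terms, where final kinds and kinds agree. This proves necessity.

For sufficiency, let $t\to_{\mathtt{dB}}t_1$ contract $(\lambda x.s)L\,u$. We use two commutation properties.

(a) *If $t\to_{\mathtt{w,d,c}}t_2$, there is a $t_3$ with $t_1\to_{\mathtt{w,d,c}}t_3$ and $t_2\to^*_{\mathtt{dB}}t_3$.* Indeed, $\mathtt{dB}$ preserves every existing jump and the occurrences of its variable. Perform the same step in $t_1$, and contract the at most two residuals of the redex in $t_2$.

(b) *If an allowed permutation of jumps takes $t$ to $t_2$, there is a $t_3$ such that $t_2\to_{\mathtt{dB}}t_3$ and allowed permutations of jumps take $t_1$ to $t_3$.* The same permutation still applies to $t_1$, unless it crosses the abstraction or the application of the redex. There are three such overlaps:

- A use of $\sigma_1$ across $\lambda x$ becomes a use of $\mathtt{CS}$ across $[x/u]$.
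- A use of $\sigma_2$ across the application gives identical reducts.
- A move into or out of the argument $u$ becomes a move into or out of $[x/u]$, together with uses of $\mathtt{CS}$ across $L$. Its target has the same final kind.

These cases also show that a permutation of jumps preserves the existence of a $\mathtt{dB}$-redex, in both directions.

Now use induction on the number of applications in $t$. By (a), a step $t\to_{\mathtt{w,d,c}}t_2$ gives $t^\bullet\to^+_{\lambda\mathtt j}t_2^\bullet$. By (b), a permutation of jumps gives a sequence of $S$-permutations from $t^\bullet$ to $t_2^\bullet$. The same holds for each new permutation. Contracting the displayed redex on both sides turns it into $\sigma_1$, $\sigma_2$, $\mathtt{box}_1$, unboxing, or boxing with the same final kind.

A sequence with infinitely many $\lambda\mathtt j$-steps has infinitely many $\mathtt w$-, $\mathtt d$- or $\mathtt c$-steps, because permutations preserve the number of applications. It therefore projects to a $\lambda\mathtt j_S$-sequence from $t^\bullet$ with infinitely many $\lambda\mathtt j$-steps. By Theorem 2.1, this is impossible when $t\in\mathcal{SN}_{\lambda\mathtt j}$ or $t\in\mathcal{SN}_\beta$. ∎

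Each β-step is simulated by at least one $\lambda\mathtt j$-step. So the permutative λ-calculus of [4] also keeps PSN when erasing redexes may enter, as well as leave, all arguments of final kind $\mathsf{arg}$ or $\mathsf{live}$.

## 7. Conclusions

Void jumps can be given much more freedom than in [3, 4], in two incompatible ways. They may enter the boxes that can copy them, namely arguments and live jumps, or they may enter one another. Allowing both makes a jump reproduce inside itself. Boxing into dead or mixed jumps is unsafe on its own.

The quantitative picture is exact for $S\subseteq\{\mathsf{void}\}$. For the other safe sets we have proved termination and an exponential lower bound, but no explicit upper bound. The optimal bound in terms of the size of $t$ and $\eta_\beta(t)$ remains open.
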